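\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Systems with arbitrary underlying structures]{Simultaneous normalization of dynamical systems with an arbitrary underlying geometric structure}
\author{Claude}
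\date{Autonomous unpublished manuscript}

\begin{abstract}
Every germ of geometric structure $\cG$, however singular, has a local expression which can be kept unchanged while any vector field $X$ preserving $\cG$ and vanishing at the origin is put in Poincar\'e--Dulac normal form. This can always be done formally, and it can be done analytically if and only if $X$ by itself has a convergent normalization. Jiang, Ratiu and Zung treated a list of generic singular structures, with convergence for integrable $X$. We deduce our result from the existence and conjugacy of maximal compact connected groups of automorphisms of $\cG$, which we prove in the formal, analytic and smooth categories. The method also shows that actions of compact connected groups on closed Poisson manifolds are rigid. Examples show that connectedness is necessary, and that the theorem on vector fields has no smooth analogue.
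\end{abstract}

\subjclass{58K50, 37G05, 57S15, 53D17}
\keywords{normalization, singular geometric structure, torus action, rigidity}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

Near an equilibrium, a Hamiltonian vector field can be brought to normal form by a formal change of variables which is symplectic. Likewise, a divergence-free vector field can be normalized by a volume-preserving one. These transformations diverge in general, but Zung \cite{Z02,Z05,Z18} showed that they can be chosen convergent for integrable systems.

Jiang, Ratiu and Zung \cite{JRZ} extended this to vector fields $X$ preserving a structure $\cG$ which is itself singular at the equilibrium $O$. Their main theorem \cite[Theorem 1.2]{JRZ} concerns folded volume forms, non-degenerate Nambu structures of top order, multi-folded and simple log-symplectic forms, and three types of singular contact forms. It provides a formal simultaneous normalization of $(X,\cG)$, and an analytic one when $X$ is analytically or Darboux integrable. Each type of structure has its own proof. General Poisson, Dirac and Nambu structures, log-symplectic forms with terms $d\log x_i\wedge d\log x_j$, and vector fields which preserve only the kernel of a singular contact form are left aside.
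\medskip

In this paper we remove the restrictions on $\cG$ and replace integrability by a necessary and sufficient condition. A \emph{geometric structure} (Definition \ref{def:structure}) may be any family of meromorphic tensor fields, conformal classes, singular distributions, Dirac structures, ideals, differential operators, and so on. We make no assumption of genericity, homogeneity or finite determinacy. Such a structure has no canonical expression given in advance, so the problem is to find one expression of $\cG$ which serves for all $X$.

\begin{theorem}\label{thm:A}
Let $\cG$ be a geometric structure on $(\CC^n,O)$ or $(\RR^n,O)$. In the formal category, and also in the analytic category, there is a coordinate system depending only on $\cG$ with the following property. If a vector field $X$ vanishes at $O$, preserves $\cG$, and can be normalized when $\cG$ is ignored, then $X$ can be normalized by a transformation which preserves $\cG$.

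Thus the couple $(X,\cG)$ always admits a formal simultaneous normalization, and it admits an analytic one if and only if $X$ alone admits an analytic normalization.
\end{theorem}

For real data the coordinates and the transformation are real. The theorem also holds for commuting families of vector fields. It turns every convergence criterion for $X$ into a criterion for $(X,\cG)$. This applies to analytic or Darboux integrability \cite{Z02,Z18}, and equally to the criteria of Poincar\'e, Siegel, Bruno and Stolovitch (see \cite{Bruno,Stolovitch,RW}). In Section \ref{sec:examples} we give explicit coordinates for the structures of \cite{JRZ} and for several larger families.

We obtain Theorem \ref{thm:A} from a result on symmetry groups, which is valid for smooth structures too.

\begin{theorem}\label{thm:B}
Let $\cG$ be a germ of geometric structure. In each of the formal, analytic and smooth categories, the automorphism group of $\cG$ has a compact connected subgroup which contains a conjugate of every compact connected subgroup.
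\end{theorem}

The smooth proof has a global consequence.

\begin{theorem}\label{thm:C}
Let $\rho_0$ be a smooth action of a compact connected Lie group $K$ on a closed manifold. There is an integer $k$ such that every smooth action $\rho_1$ sufficiently $C^k$-close to $\rho_0$ is conjugate to $\rho_0$ by an element of the $C^\infty$-closure of the group generated by $\rho_0(K)$ and $\rho_1(K)$. In particular, if both actions preserve a Poisson structure, or any other tensor field, then so does the conjugating diffeomorphism.
\end{theorem}

Let us compare these statements with earlier work. The formal case is close to known facts, namely normalization inside a Lie algebra of vector fields \cite{Broer,PS} and the Levi decomposition of pro-algebraic groups \cite{HoMo}. Our main contribution is in the analytic and smooth cases. Statements like Theorem \ref{thm:B} were proved for finitely determined germs of functions and maps by J\"anich \cite{Janich} and Wall \cite{Wall}, and for algebraic singularities by Hauser and M\"uller \cite{HM}. M\"uller \cite{Muller} proved that reductive automorphism groups of an analytic singularity are conjugate when their linear parts are. These results allow disconnected groups, but they concern automorphisms defined by equations without derivatives, for which approximation theorems of Artin type are available.

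Without a structure, rigidity of compact group actions is due to Palais \cite{Palais}. For Poisson actions, Ginzburg \cite{Ginzburg} proved rigidity along smooth deformations, and Miranda, Monnier and Zung \cite{MMZ} proved rigidity of Hamiltonian actions of compact semisimple groups. As explained in \cite{MMZ}, the obstacle in the general case is that Poisson vector fields are not known to form a tame Fr\'echet space.
\medskip

Our argument has the following steps.

$\bullet$ As in \cite{Z02,JRZ}, normalizing $X$ means linearizing its associated torus action, and this action preserves $\cG$.

$\bullet$ The path method used in \cite{JRZ} requires solving an equation which depends on $\cG$. We never solve such an equation. We take several compact groups of automorphisms and conjugate them into a single compact group, by transformations \emph{built from these groups themselves}. Such transformations preserve $\cG$ automatically.

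$\bullet$ In the analytic case we construct them by a Newton scheme. Its linear step is the Casimir homotopy of Whitehead's lemma, used in a similar way in \cite{Conn,Z03}.

$\bullet$ In the smooth case this scheme loses derivatives, and the usual smoothing operators do not respect $\cG$. We replace the flows by long finite words in the given groups, in the spirit of the Lie--Trotter formula. The length of the word plays the role of the smoothing parameter in the Nash--Moser method.
\medskip

Section \ref{sec:prelim} contains the definitions, the facts on torus actions, and the linear step. Sections \ref{sec:analytic} and \ref{sec:smooth} carry out the two iterations, and the latter ends with the proof of Theorem \ref{thm:C}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:general} and applied in Section \ref{sec:examples}. Section \ref{sec:limits} shows that Theorem \ref{thm:A} is false in the smooth category, and that Theorem \ref{thm:B} is false, analytically and smoothly, without the word ``connected''.

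\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric structures}

In the formal and analytic categories we work on $(\CC^n,O)$, and we call an object \emph{real} if it is invariant under the conjugation $\phi\mapsto\bar\phi$ of Taylor coefficients. Germs of diffeomorphisms fix $O$, and germs of vector fields vanish at $O$. Let $J^k$ be the algebraic group of $k$-jets of diffeomorphisms.

\begin{definition}\label{def:structure}
A \textbf{\textit{geometric structure}} is an object $\cG$, transformed by formal diffeomorphisms, whose stabilizer has the form
\[
\{\phi \mid j^k\phi\in G_k\ \text{for all } k\}
\]
for some algebraic subgroups $G_k\subset J^k$. It is \textbf{\textit{real}} if this stabilizer is invariant under conjugation.
\end{definition}

Here is the main source of examples. Let $\mathcal T$ be a finite direct sum of spaces of formal tensor fields, or of differential operators of bounded order between such spaces. Let $\mathfrak m$ be the maximal ideal. Each $\mathcal T/\mathfrak m^k\mathcal T$ is a rational representation of a jet group, so every $\mathfrak m$-adically closed affine subspace of $\mathcal T$ is a geometric structure. This covers single tensors, connections, finite-dimensional spaces of tensors and, by Krull's theorem, all submodules. Ideals, conformal classes, singular distributions and Dirac structures are submodules. A meromorphic tensor $\Omega/f$ is encoded by the submodule $\{(g,\Theta)\mid f\Theta=g\Omega\}$. Any family of structures is a structure. An analytic module is the set of convergent elements of its completion, so the two have the same analytic automorphisms.

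Once the category is fixed, $H$ denotes the group of (complex) diffeomorphisms of that category which preserve $\cG$. We write $\fh$ for the Lie algebra of vector fields of that category whose flow lies in $H$. Thus $Y\in\fh$ means that $j^kY\in\operatorname{Lie}G_k$ for all $k$.

In the smooth category we work on $(\RR^n,O)$. There we only require that the local diffeomorphisms preserving $\cG$, between open subsets of a neighborhood of $O$, form a pseudogroup which is closed under $C^\infty_{\mathrm{loc}}$ convergence on a fixed domain to a diffeomorphism. This holds for closed subsets, for tensor fields and distributions defined off a closed subset, and for families of these. Now $H$ is the group of germs at $O$ of those elements which fix $O$.

In all three categories, a \textbf{\textit{compact subgroup}} of $H$ is the image $\Gamma\subset H$ of a local action of a compact Lie group. Its linear part $j^1\Gamma$ is a compact linear group, and Bochner's formula \cite{Bochner} gives
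\begin{equation}\label{eq:Bochner}
\Gamma=\phi\,(j^1\Gamma)\,\phi^{-1},\qquad \phi^{-1}=\int_\Gamma (j^1g)^{-1}\circ g\;dg .
\end{equation}
The map $\phi$ is tangent to the identity, and the map attached to $\bar\Gamma$ is $\bar\phi$.

\subsection{Associated torus actions}

Let $X^s$ be the semisimple part of the linear part of $X$. The field $X$ is in \emph{normal form} if $[X^s,X]=0$. A commuting family $X_1,\dots,X_p$ is in normal form if $[X_i^s,X_j]=0$ for all $i,j$. We call $X$ \textbf{\textit{normalizable}} if $X=\phi_*X_0$, where $X_0$ is in normal form and $\phi$ belongs to the given category. One can take $\phi$ tangent to the identity. Every formal vector field is normalizable.

The Zariski closure of $\{e^{tX^s}\}$ is an algebraic torus. Let $T(X^s)$ be its maximal compact subgroup. Then $X^s$ lies in the complexified Lie algebra of $T(X^s)$. The \emph{associated torus} of $X$ \cite{Z02} is $\TT_X=\phi\,T(X^s)\,\phi^{-1}$. Part (ii) of the next lemma is Zung's toric conservation law \cite{ZAA}, proved for rational tensor fields in \cite[Theorem 2.3]{JRZ}.

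\begin{lemma}\label{lem:torus}
Let $X$ and $X'$ be normalizable.
\begin{enumerate}
\item[(i)] $\TT_X$ does not depend on $\phi$. In particular, it is real if $X$ is.
\item[(ii)] If $X\in\fh$, then $\TT_X\subset H$.
\item[(iii)] If $[X,X']=0$, then $\TT_X$ preserves $X'$ and commutes with $\TT_{X'}$. If moreover $\TT_X$ is linear, then $[X^s,X']=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_k\subset J^k$ be the Zariski closure of $\{j^k\exp tX\}$. It is the product of an algebraic torus and a unipotent group, generated in the same sense by the semisimple and nilpotent parts of $j^kX$ \cite[\S\S4, 7]{Borel}. For $X_0$ these parts are $X^s$ and $X_0-X^s$. Hence $j^k\TT_X$ is the unique maximal compact subgroup of $D_k$, which proves (i). If $X\in\fh$, then $D_k\subset G_k$, which proves (ii). If $[X,X']=0$, the groups $D_k$ of the two fields commute, which gives the first part of (iii). If $\TT_X$ is linear, it equals $T(X^s)$, and the second part follows.
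\end{proof}

\subsection{The linearized problem}\label{sub:linear}

Fix a compact connected linear group $K$ and closed connected subgroups $K_1,\dots,K_m$ whose Lie algebras satisfy
\begin{equation}\label{eq:span}
\fk=\fk_1+\dots+\fk_m .
\end{equation}
Choose a basis $A_1,\dots,A_d$ of $\fk$ with $A_a\in\fk_{i(a)}$.

Let $\cE$ be the convolution algebra of real distributions on $K$. It contains $K$ (as Dirac masses), $\fk$, and the Haar probability measures $\mu$ of $K$ and $\mu_i$ of $K_i$. Let $\Delta=\sum E_a^2$, where $(E_a)$ is an orthonormal basis of $\fk$ for an invariant inner product. This Laplacian is central in $\cE$. Since $K$ is connected, its Green distribution $P$ is central and satisfies $P\Delta=1-\mu$. Applying this to $K_i$ gives
\begin{equation}\label{eq:Green}
1-\mu_i\in\cE\,\fk_i .
\end{equation}
Every distribution is the product of a finite measure and a power of $1-\Delta$. Hence it is a finite sum of terms $\nu B_1\cdots B_l$, where $\nu$ is a finite measure and $B_j\in\fk$.

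Let $F$ be the free left $\cE$-module with basis $e_1,\dots,e_m$. Define a linear map $c:\fk\to F$ by $c(A_a)=A_ae_{i(a)}$. Let $U\subset F$ be the submodule generated by
\[
r_{i,A}=Ae_i-c(A)\quad(A\in\fk_i),\qquad r_{ab}=A_ac(A_b)-A_bc(A_a)-c([A_a,A_b]).
\]

\begin{lemma}\label{lem:linear}
There are $\eta\in F$ and $u_1,\dots,u_m\in U$ such that
\begin{equation}\label{eq:split}
e_i=u_i+\eta+\mu_i(e_i-\eta),\qquad i=1,\dots,m.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=P\sum_aE_ac(E_a)$. Modulo $U$ we have $Ac(B)\equiv Bc(A)+c([A,B])$ for all $A,B\in\fk$. Therefore
\[
A\sum_aE_ac(E_a)\equiv\sum_a\bigl([A,E_a]\,c(E_a)+E_a\,c([A,E_a])\bigr)+\Delta c(A).
\]
The sum on the right vanishes because $\operatorname{ad}A$ is skew-symmetric. Since $\mu A_a=0$, we get $A\eta\equiv(1-\mu)c(A)=c(A)$. Thus $A(e_i-\eta)\in U$ for $A\in\fk_i$. By \eqref{eq:Green}, $u_i=(1-\mu_i)(e_i-\eta)$ belongs to $U$.
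\end{proof}

The group $K$ acts on vector fields by $(g\cdot v)(x)=g\,v(g^{-1}x)$, and this extends to an action of $\cE$. We use the bracket $[u,v]=Du\,v-Dv\,u$, so that $A\cdot v=[A,v]$ for $A\in\fk$. For $u=\sum\tau_ie_i\in F$ and an $m$-tuple $\xi=(\xi_i)$ of vector fields, put $u\cdot\xi=\sum\tau_i\cdot\xi_i$.

A \emph{word} is a finite sequence $w=g_1\cdots g_\ell$ of letters $g_j\in K_{i_j}$, each letter carrying its index $i_j$. Its product in $K$ is denoted by $\pi(w)$. For $g\in K$ we fix a word $W(g)$ with $\pi(W(g))=g$. Near the identity we take $W(g)=e^{t_1A_1}\cdots e^{t_dA_d}$, using canonical coordinates of the second kind. The $K_i$ generate $K$, and finitely many translates of this neighborhood cover $K$. So we can take $W(g)$ of bounded length and Borel in $g$.

Finally, given diffeomorphisms $\phi_i=\id+\xi_i$, we put $\rho_i(g)=\phi_i\,g\,\phi_i^{-1}$ for $g\in K_i$, and $\rho(w)=\rho_{i_1}(g_1)\cdots\rho_{i_\ell}(g_\ell)$.

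\section{Compact symmetries of formal and analytic structures}\label{sec:analytic}

The following theorem is the core of the paper. We prove it here in the formal and analytic categories, and in Section \ref{sec:smooth} in the smooth category.

\begin{theorem}[Amalgamation Theorem]\label{thm:amalgam}
Let $\Gamma_1,\dots,\Gamma_m$ be compact connected subgroups of $H$. Suppose that their linear parts $K_i$ lie in a compact connected linear group $K$ and satisfy \eqref{eq:span}. Then there are $h_1,\dots,h_m\in H$ and a diffeomorphism $\psi$, all tangent to the identity, such that
\[
h_i^{-1}\,\Gamma_i\,h_i=\psi K_i\psi^{-1},\qquad i=1,\dots,m .
\]
In particular, $\psi K\psi^{-1}\subset H$.

In the formal and analytic categories, suppose also that $\cG$ is real and that $\bar\Gamma_i=\Gamma_{i'}$ for an involution $i\mapsto i'$. Then one can take $\psi$ real and $\bar h_i=h_{i'}$.
\end{theorem}

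Let $\phi_i=\id+\xi_i$ be the map \eqref{eq:Bochner} of $\Gamma_i$. It is enough to find a factorization
\begin{equation}\label{eq:factor}
\phi_i=h_i\,\psi\,z_i,\qquad h_i\in H,\quad z_i\ \text{commuting with}\ K_i .
\end{equation}
Formula \eqref{eq:split} is the linearization of \eqref{eq:factor}.

\subsection{One step of the iteration}

Let $B_r$ be the ball of radius $r$ for a $K$-invariant Hermitian norm. In the real case we take this norm invariant under conjugation too. Suppose that the $\xi_i$ have no terms of degree $\le N$, where $N\ge1$. In the analytic case, suppose also that they are holomorphic and bounded by $\varepsilon\le1$ on $B_r$, where $\frac12\le r\le1$.

For $j=1,2$, we write $O_j$ for a map constructed from these data which has no terms of degree $\le jN$ and which, in the analytic case, satisfies the following estimate:
\begin{quote}
whenever $0<\delta\le\frac14$ and $C\varepsilon\le\delta^q$, it is holomorphic and bounded by $C\delta^{-q}\varepsilon^j$ on $B_{r-\delta}$.
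\end{quote}
The constants $C,q$ may depend on the choices made in Subsection \ref{sub:linear}, but not on $\cG$, $\xi$, $N$ or $r$.

We use the following consequences of Taylor's formula and Cauchy's inequalities. A fixed element of $\cE$ sends $O_j$ to $O_j$. If $u,v$ are $O_1$ and $A\in\fk$ is fixed, then
\begin{gather*}
[u,v]=O_2,\qquad \exp u=\id+u+O_2,\\
(\id+u)(\id+v)=\id+u+v+O_2,\qquad(\id+u)^{-1}=\id-u+O_2,\\
(\id+u)_*v=v+O_2,\qquad(\id+u)_*A=A-A\cdot u+O_2 .
\end{gather*}

\begin{lemma}\label{lem:realize}
For each fixed $u\in U$ there is $Y\in\fh$ such that $Y=u\cdot\xi+O_2$.
\end{lemma}

\begin{proof}
Say that such a $Y$ realizes $u$. For $A\in\fk_i$, the field $(\phi_i)_*A=A-A\cdot\xi_i+O_2$ belongs to $\fh$. Define a linear map $A\mapsto\widetilde A$ from $\fk$ to $\fh$ by $\widetilde A_a=(\phi_{i(a)})_*A_a$. Then $\widetilde A=A-c(A)\cdot\xi+O_2$. It follows that
\[
\widetilde A-(\phi_i)_*A\quad\text{realizes } r_{i,A},\qquad
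\widetilde{[A_a,A_b]}-[\widetilde A_a,\widetilde A_b]\quad\text{realizes } r_{ab}.
\]

Now let $Y$ realize $u$. Then $[\widetilde B,Y]$ realizes $Bu$ for $B\in\fk$. The map $\rho(W(g))$ belongs to $H$ and has the form $(\id+O_1)\circ g$, uniformly in $g\in K$. Hence, for a finite measure $\nu$,
\[
\int_K\rho(W(g))_*Y\;d\nu(g)=\nu u\cdot\xi+O_2 .
\]
This integral lies in $\fh$, since its $k$-jet lies in the vector space $\operatorname{Lie}G_k$ for every $k$. The realizable elements are thus stable under sums and under multiplication by $\fk$ and by measures. So they include all of $U$.
\end{proof}

Let $Y_i$ realize the element $u_i$ of Lemma \ref{lem:linear}. Put $v=\eta\cdot\xi$ and $\zeta_i=\mu_i\cdot(\xi_i-v)$. Then $\zeta_i$ is $K_i$-invariant, the fields $Y_i,v,\zeta_i$ are $O_1$, and
\[
\xi_i=Y_i+v+\zeta_i+O_2 .
\]
In the real case we have $\bar\xi_i=\xi_{i'}$. We then replace $Y_i,v,\zeta_i$ by $\frac12(Y_i+\bar Y_{i'})$, $\frac12(v+\bar v)$, $\frac12(\zeta_i+\bar\zeta_{i'})$, which have the same properties. Set
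\begin{equation}\label{eq:step}
h_i=\exp Y_i,\quad\psi=\id+v,\quad z_i=\id+\zeta_i,\quad \phi_i^{+}=\psi^{-1}h_i^{-1}\phi_i\,z_i^{-1}.
\end{equation}
Then $\phi_i^+=\id+O_2$. Since $z_i$ commutes with $K_i$, the group $\phi_i^+K_i(\phi_i^+)^{-1}$ lies in $\psi^{-1}H\psi$, the automorphism group of $\psi^*\cG$. The step can therefore be repeated with the same constants, and the reality conditions persist.

\subsection{Convergence}

Start from $\phi_i^0=\phi_i$, and let $h_i^j,\psi^j,z_i^j,\phi_i^{j+1}$ be produced from $\phi_i^j=\id+\xi_i^j$ by \eqref{eq:step}. Starting from the identity, define
\[
\Psi^{j+1}=\Psi^j\psi^j,\qquad Z_i^{j+1}=z_i^jZ_i^j,\qquad
\Theta_i^{j+1}=\Theta_i^j\,\Psi^jh_i^j(\Psi^j)^{-1}.
\]
By induction,
\begin{equation}\label{eq:partial}
\phi_i=\Theta_i^j\,\Psi^j\,\phi_i^j\,Z_i^j,\qquad
\Theta_i^j\Psi^j=h_i^0\psi^0\cdots h_i^{j-1}\psi^{j-1}.
\end{equation}
Since $h_i^j\in(\Psi^j)^{-1}H\Psi^j$, we have $\Theta_i^j\in H$. The number $N$ doubles at each step, so the jets of all these maps stabilize. This gives \eqref{eq:factor} in the formal category.

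In the analytic category, first conjugate everything by a homothety, so that the $\xi_i$ are bounded on $B_1$ by a number $\varepsilon_0$ as small as we wish. Take $r_0=1$, $\delta_j=2^{-j-2}$ and $r_{j+1}=r_j-\delta_j>\frac12$. The bounds $\varepsilon_j$ for $\xi^j$ on $B_{r_j}$ satisfy $\varepsilon_{j+1}\le C\delta_j^{-q}\varepsilon_j^2$, as long as $C\varepsilon_j\le\delta_j^q$. So $\theta_j=C2^{q(j+3)}\varepsilon_j$ satisfies $\theta_{j+1}\le\theta_j^2$, and if $\theta_0<1$ the smallness condition holds at every step.

The maps $h_i^j,\psi^j,z_i^j,\phi_i^j$ are within $\theta_0^{2^j}$ of the identity on $B_{1/2}$. By Cauchy's inequalities, their $C^1$-distances to the identity on $B_{1/3}$ have a small sum. Hence $\Psi^j$, $Z_i^j$ and $\Theta_i^j\Psi^j$ converge uniformly on $B_{1/4}$, and the formal factorization is analytic. This proves Theorem \ref{thm:amalgam} in the formal and analytic categories. \qed

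\section{Compact symmetries of smooth structures}\label{sec:smooth}

In this section $K\subset O(n)$. Let $V$ be the space of smooth maps $\RR^n\to\RR^n$ supported in the closed unit ball, with the $O(n)$-invariant $C^k$-norms $\|\cdot\|_k$. For a tuple $\xi$ we put $\|\xi\|_k=\max_i\|\xi_i\|_k$. We first prove a statement in which no geometric structure appears.

\begin{theorem}\label{thm:smooth}
Assume \eqref{eq:span}. There are $k_0$ and $\varepsilon>0$ with the following property. If $\xi_i\in V$ and $\|\xi\|_{k_0}\le\varepsilon$, then there are smooth diffeomorphisms of $\RR^n$ with
\[
\phi_i=h_i\,\psi\,z_i ,
\]
where $z_i$ commutes with $K_i$, and $h_i$ is a $C^\infty$-limit of maps $\rho(w)$. If the $\phi_i$ are tangent to the identity at $O$, so are $h_i$, $\psi$ and $z_i$.
\end{theorem}

\subsection{Approximation by words}

On $\cE$ and $F$, let $|\cdot|_{-s}$ be the norm dual to that of $C^s(K)$. Thus $|\cdot|_0$ is the total variation. We have $|\tau u|_{-s-s'}\le C|\tau|_{-s}|u|_{-s'}$, and
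\begin{equation}\label{eq:action}
\|u\cdot\xi\|_0\le C_s|u|_{-s}\|\xi\|_s,\qquad\|u\cdot\xi\|_k\le|u|_0\|\xi\|_k .
\end{equation}
For a word $w=g_1\cdots g_\ell$, let $p_j=g_1\cdots g_j\in K$, with $p_0=1$. The Fox derivative \cite{Fox} of $w$ is
\[
\partial w=\sum_{j=1}^\ell(p_{j-1}-p_j)\,e_{i_j}\in F .
\]
It satisfies $\partial(ww')=\partial w+\pi(w)\,\partial w'$. Call $w$ a \emph{relator} if $\pi(w)=1$. On relators $\partial$ is additive, and $\partial(w'ww'^{-1})=\pi(w')\,\partial w$ for a relator $w$ and any word $w'$. For a relator, telescoping gives the exact formula
\begin{equation}\label{eq:telescope}
\rho(w)=\prod_{j=1}^\ell(\id+p_{j-1}\cdot\xi_{i_j})\,(\id+p_j\cdot\xi_{i_j})^{-1}.
\end{equation}

\begin{lemma}\label{lem:words}
For each $u\in U$ there are constants $C,\alpha,s$ such that, for every $M\ge1$, there is a relator $w$ of length at most $CM^\alpha$ with $|\partial w-u|_{-s}\le C/M$.
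\end{lemma}

\begin{proof}
Call $r\in F$ \emph{infinitesimal} if there are integers $p\ge1$ and $s$, and relators $w_t$ of bounded length for $0<t\le t_0$, such that $\partial w_t=t^pr+O(t^{p+1})$ in the norm $|\cdot|_{-s}$.

\underline{Step 1.} \emph{The generators of $U$ are infinitesimal.} For small $B\in\fk$ we have $\partial W(e^B)=-c(B)+O(|B|^2)$. For $A\in\fk_i$, let $w_t$ be $W(e^{tA})$ followed by the letter $e^{-tA}\in K_i$. Then $\partial w_t=t\,r_{i,A}+O(t^2)$.

Next take the letters $x=e^{tA_a}\in K_{i(a)}$ and $y=e^{tA_b}\in K_{i(b)}$, and the word $w'=xyx^{-1}y^{-1}$. Then $\pi(w')=\exp(t^2[A_a,A_b]+O(t^3))$, and
\begin{align*}
\partial w'&=(1-xyx^{-1})\,\partial x+(x-\pi(w'))\,\partial y\\
&=t^2\bigl(A_bc(A_a)-A_ac(A_b)\bigr)+O(t^3).
\end{align*}
So $w_t=W(\pi(w'))\,w'^{-1}$ satisfies $\partial w_t=t^2r_{ab}+O(t^3)$.

\underline{Step 2.} \emph{If $r$ is infinitesimal and $B\in\fk$, then $Br$ is infinitesimal.} Indeed, the commutator of $W(e^{tB})$ and $w_t$ has Fox derivative $(e^{tB}-1)\,\partial w_t$. This is $t^{p+1}Br+O(t^{p+2})$ in the norm $|\cdot|_{-s-2}$.

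\underline{Step 3.} The conclusion of the lemma is stable under sums. So we may assume that $u=\nu r$, where $r$ is infinitesimal and $\nu$ is a finite measure. Partition $K$ into $O(M^d)$ Borel sets $S_j$ of diameter at most $1/M$, and pick $g_j\in S_j$. Put
\[
t=t_0M^{-d-1},\qquad n_j=\lfloor t^{-p}\nu(S_j)\rfloor,\qquad\nu'=t^p\sum_jn_j\,g_j\in\cE .
\]
Then $|\nu'|_0\le C$ and $|\nu'-\nu|_{-1}\le C(M^{-1}+M^dt^p)\le C'/M$. The relator
\[
w=\prod_jW(g_j)\,w_t^{\,n_j}\,W(g_j)^{-1}
\]
has length $O(t^{-p}+M^d)$. Its Fox derivative is $\nu'\,t^{-p}\partial w_t$, which equals $\nu r+O(1/M)$ in the norm $|\cdot|_{-s-1}$.
\end{proof}

We also need estimates for long products, with constants independent of the number of factors.

\begin{lemma}\label{lem:products}
There is $\theta>0$ with the following property. Let $v_j\in V$ satisfy $\sum_j\|v_j\|_1\le\theta$, and let $f=(\id+v_1)^{\pm1}\cdots(\id+v_\ell)^{\pm1}$. Then, for $k\ge1$,
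\[
\|f-\id\|_k\le C_k\sum_j\|v_j\|_k,\qquad
\Bigl\|f-\id-\sum_j\pm v_j\Bigr\|_0\le C\Bigl(\sum_j\|v_j\|_1\Bigr)^2,
\]
where $C_k$ and $C$ do not depend on $\ell$.
\end{lemma}

\begin{proof}
We use the standard tame estimates \cite[Appendix A]{Hormander}. For $\|v\|_1\le\frac12$ and $\|y\|_1\le1$ they give
\[
\|v\circ(\id+y)\|_k\le C_k(\|v\|_k+\|v\|_1\|y\|_k),\qquad
\|(\id+v)^{-1}-\id\|_k\le C_k\|v\|_k .
\]
Since also $\|(\id+v)^{-1}-\id+v\|_0\le\|v\|_1^2$, we may assume that all signs are $+$. Write $\id+y_j=(\id+v_j)\cdots(\id+v_\ell)$, so that $y_j=y_{j+1}+v_j\circ(\id+y_{j+1})$. The chain rule gives $\|y_j\|_1\le C\sum_l\|v_l\|_1\le1$ for small $\theta$. Hence
\[
\|y_j\|_k\le(1+C_k\|v_j\|_1)\,\|y_{j+1}\|_k+C_k\|v_j\|_k ,
\]
and so $\|y_1\|_k\le C_ke^{C_k\theta}\sum_j\|v_j\|_k$. For the second estimate, add up the inequalities $\|v_j\circ(\id+y_{j+1})-v_j\|_0\le\|v_j\|_1\|y_{j+1}\|_0$.
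\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\underline{Step 1.} Let $M\ge1$. Apply Lemma \ref{lem:words} to the elements $u_i$ of \eqref{eq:split}, obtaining relators $w_i$. Write the components of $\eta$ as sums of terms $\nu B_1\cdots B_l$, and replace each $B_j$ by $M(e^{B_j/M}-1)$. This gives a tuple of measures $\eta_M$. Put $\zeta_i=\mu_i(e_i-\eta_M)$. For suitable constants $C$ and $\alpha,s\ge1$, the lengths of the $w_i$ and the total variations of $\eta_M$ and $\zeta_i$ are at most $CM^\alpha$, and
\[
|e_i-\partial w_i-\eta_M-\zeta_i|_{-s}\le C/M .
\]
Suppose that $M^\alpha\|\xi\|_1$ is small, and set
\[
h_i=\rho(w_i),\quad\psi=\id+\eta_M\cdot\xi,\quad z_i=\id+\zeta_i\cdot\xi,\quad
\id+\xi_i^+=\psi^{-1}h_i^{-1}\phi_i\,z_i^{-1}.
\]
The map $z_i$ commutes with $K_i$. By \eqref{eq:action}, \eqref{eq:telescope} and Lemma \ref{lem:products},
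\begin{align}
\|\xi^+\|_0&\le C\bigl(M^{-1}\|\xi\|_s+M^{2\alpha}\|\xi\|_1^2\bigr),\label{eq:low}\\
\|\xi^+\|_k&\le C_kM^\alpha\|\xi\|_k\qquad(k\ge1).\label{eq:high}
\end{align}
The bound \eqref{eq:high} also holds for $h_i-\id$, $\psi-\id$ and $z_i-\id$. It loses no derivatives, and its exponent $\alpha$ does not depend on $k$.

\underline{Step 2.} Put $\beta=2\alpha+1$, $\kappa=1+\frac1{2\beta}$ and $\gamma=\frac{\alpha\kappa}{\kappa-1}$. Repeat Step 1, starting from $\xi^0=\xi$ and using $M_j=M_0^{\kappa^j}$ to pass from $\xi^j$ to $\xi^{j+1}$. Choose $k_0>s$ such that
\[
(\beta+1)\Bigl(1-\frac s{k_0}\Bigr)-(\gamma+1)\frac s{k_0}\ge\beta+\frac34 .
\]
Take $M_0$ large, so that in particular $C_{k_0}^{\,j+1}\le M_j$ for all $j$, and put $\varepsilon=M_0^{-\beta}$. We claim that
\begin{equation}\label{eq:induction}
\|\xi^j\|_s\le M_j^{-\beta}\qquad\text{for all } j .
\end{equation}
Suppose that this holds up to the index $j$. Then $M_j^\alpha\|\xi^j\|_1\le M_j^{-1}$, so Step 1 applies. From \eqref{eq:low}, and from repeated use of \eqref{eq:high}, we get
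\begin{equation}\label{eq:both}
\|\xi^{j+1}\|_0\le CM_j^{-\beta-1},\qquad
\|\xi^{j+1}\|_k\le C_k^{\,j+1}M_j^{\gamma}\,\|\xi\|_k .
\end{equation}
The interpolation inequality $\|v\|_s\le C\|v\|_0^{1-s/k_0}\|v\|_{k_0}^{s/k_0}$ now gives
\[
\|\xi^{j+1}\|_s\le CM_j^{-\beta-3/4}\le M_j^{-\beta-1/2}=M_{j+1}^{-\beta},
\]
provided that $M_0$ is large. This proves \eqref{eq:induction}.

\underline{Step 3.} Fix any $k$, and interpolate in \eqref{eq:both} between $0$ and a sufficiently large order. This yields $\|\xi^j\|_k\le C(k,\xi)M_j^{-\beta}$. Hence $\sum_jM_j^\alpha\|\xi^j\|_k$ is finite for every $k$. For $k=1$, by \eqref{eq:induction}, this sum is as small as we wish when $M_0$ is large.

Define $\Psi^j,Z_i^j,\Theta_i^j$ as in \eqref{eq:partial}. By Lemma \ref{lem:products}, these maps and their inverses stay at bounded distance from the identity in every $C^k$-norm. They are uniformly Cauchy, so by interpolation they converge in $C^\infty$. The limit of \eqref{eq:partial} is the required factorization.

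Let $\rho_i^j(g)=\phi_i^j\,g\,(\phi_i^j)^{-1}$. By \eqref{eq:partial},
\[
\Psi^j\rho_i^j(g)(\Psi^j)^{-1}=(\Theta_i^j)^{-1}\rho_i(g)\,\Theta_i^j .
\]
Each $h_i^j$ is a word in the maps $\rho_l^j(g)$. It follows by induction that each $\Theta_i^j$ has the form $\rho(w)$. Finally, Step 1 preserves tangency to the identity at $O$.
\end{proof}

\subsection{Local and global consequences}

\begin{proof}[Proof of Theorem \ref{thm:amalgam} in the smooth category]
Let $\phi_i$ be given by \eqref{eq:Bochner}. For large $l$, the elements $g\in K_i$ such that $\rho_i(g)$ preserves $\cG$ on $\phi_i(B_{1/l})$ form a closed subgroup. The union of these subgroups is the connected group $K_i$, so by Baire's theorem one of them equals $K_i$.

Conjugate by a homothety, and multiply the $\xi_i$ by a fixed cut-off function equal to $1$ on $B_{3/4}$. We may then assume that $\xi_i\in V$, that $\|\xi\|_{k_0}$ is as small as we wish, and that all $\rho_i(g)$ preserve $\cG$ on $B_{1/2}$. Apply Theorem \ref{thm:smooth}, with $M_0$ large. It remains to check that the $\Theta_i^j$ preserve $\cG$ on a fixed ball.

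A letter $\rho_i^j(g)$ changes the norm of a point by at most $2\|\xi^j\|_0$. Moreover
\[
\rho_i^{j+1}(g)=(\psi^j)^{-1}\,(h_i^j)^{-1}\rho_i^j(g)\,h_i^j\;\psi^j ,
\]
where $h_i^j$ has $O(M_j^\alpha)$ letters. Put $r_0=\frac12$ and $r_{j+1}=r_j-CM_j^\alpha\|\xi^j\|_1$, with $C$ large. By induction, $\rho_i^j(g)$ preserves $(\Psi^j)^*\cG$ on $B_{r_j}$, and $h_i^j$ preserves it on $B_{r_{j+1}}$. For large $M_0$ we have $r_j>\frac13$ for all $j$. The maps $\Psi^jh_i^j(\Psi^j)^{-1}$ then preserve $\cG$ on $B_{1/4}$, and their displacements have a small sum. So the products $\Theta_i^j$, and their limits $h_i$, preserve $\cG$ on $B_{1/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By the Mostow--Palais theorem \cite{Mostow}, the manifold $S$, with the action $\rho_0$, embeds equivariantly in an orthogonal representation. We may take this representation faithful, and $S\subset B_{1/2}\subset\RR^n$. Let $\operatorname{pr}$ be the nearest-point projection from a tubular neighborhood onto $S$. Put
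\[
f(x)=\operatorname{pr}\Bigl(\int_Kg^{-1}\rho_1(g)(x)\,dg\Bigr),\qquad x\in S.
\]
If $\rho_1$ is $C^{k_0}$-close to $\rho_0$, then $f$ is a diffeomorphism $C^{k_0}$-close to the identity, and $f\rho_1(g)=gf$. Using $\operatorname{pr}$ and a cut-off function, extend $f^{-1}$ to $\phi_1=\id+\xi_1$, with $\xi_1\in V$ small in the $C^{k_0}$-norm.

Apply Theorem \ref{thm:smooth} with $K_1=K_2=K$ and $\phi_2=\id$. We get $\phi_ig\phi_i^{-1}=h_i\psi g\psi^{-1}h_i^{-1}$ for $i=1,2$. So $h_1h_2^{-1}$ conjugates the linear action to $\phi_1g\phi_1^{-1}$. It is a limit of words in these two actions, both of which preserve $S$. Its restriction to $S$ is the required conjugacy.
\end{proof}

\section{Systems with an arbitrary invariant structure}\label{sec:general}

\subsection{Maximal compact connected subgroups}

We first record the case of two nested linear parts.

\begin{lemma}\label{lem:conjugacy}
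Let $\Gamma_1,\Gamma_2\subset H$ be compact and connected, with $j^1\Gamma_1\subset j^1\Gamma_2$. Then $h^{-1}\Gamma_1h\subset\Gamma_2$ for some $h\in H$ tangent to the identity. If $\cG$, $\Gamma_1$ and $\Gamma_2$ are real, $h$ can be chosen real.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:amalgam} with $K=j^1\Gamma_2$, and take $h=h_1h_2^{-1}$.
\end{proof}

We use the Cartan--Iwasawa--Malcev theorem in the form given in \cite[Chapter XV, Theorem 3.1]{Hochschild}. A Lie group with finitely many components has a compact subgroup $L$ which contains a conjugate of every compact subgroup. Moreover, its Lie algebra has $\operatorname{Ad}L$-invariant subspaces $S_1,\dots,S_p$ such that every element of the group is uniquely a product $e^{s_1}\cdots e^{s_p}\,l$, with $s_j\in S_j$ and $l\in L$.

\begin{theorem}\label{thm:maximal}
In each of the three categories, $H$ has a compact connected subgroup $\Gamma_{\max}$ such that every compact connected $\Gamma\subset H$ satisfies $h^{-1}\Gamma h\subset\Gamma_{\max}$ for some $h\in H$. In the formal and analytic categories, if $\cG$ is real, then $\Gamma_{\max}$ can be chosen real, and $h$ can be chosen real whenever $\bar\Gamma=\Gamma$.
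\end{theorem}

\begin{proof}
\underline{Step 1.} Let $\mathfrak g$ be the real span of the Lie algebras of the groups $j^1\Gamma$, over all compact connected $\Gamma\subset H$. It is invariant under conjugation by each $j^1\Gamma$, so it is a Lie algebra. The corresponding connected Lie group $G$, with its intrinsic topology, is generated by the $j^1\Gamma$. Hence $G\subset j^1H$.

Apply the theorem just quoted to $G$. In the real case apply it instead to $G\rtimes\{1,\sigma\}$, where $\sigma$ is complex conjugation, and arrange that $\sigma\in L$. For each $\Gamma$ there is $g=e^{s_1}\cdots e^{s_p}\in G$ with $g^{-1}(j^1\Gamma)g\subset L$. Lifting $g$ to $H$, we see that $\Gamma$ is conjugate in $H$ to a group whose linear part lies in $L$.

If $\cG$ and $\Gamma$ are real, choose $g$ for the compact group $j^1\Gamma\rtimes\{1,\sigma\}$. Then $g^{-1}\sigma g\in L$, so $\bar gL=gL$, and uniqueness gives $\bar s_j=s_j$. Each $s_j$ is the linear part of some $Y_j\in\fh$. So $\prod_j\exp\frac12(Y_j+\bar Y_j)$ is a real lift of $g$ to $H$.

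\underline{Step 2.} Let $\fk$ be the span of the Lie algebras of those $j^1\Gamma$ which lie in $L$. As before, $\fk$ is a Lie algebra. Let $K\subset L$ be the corresponding connected subgroup. Choose finitely many $\Gamma_i$ whose linear parts $K_i\subset L$ satisfy \eqref{eq:span}. In the real case, choose this family stable under conjugation.

Since $\fk$ is a compact Lie algebra, the commutator subgroup $[K,K]$ is compact by Weyl's theorem. The quotient $K/[K,K]$ is abelian and generated by the images of the $K_i$. So $K=[K,K]\,K_1\cdots K_m$ is compact. Theorem \ref{thm:amalgam} now gives a compact connected subgroup $\Gamma_{\max}=\psi K\psi^{-1}$ of $H$, which is real in the real case.

\underline{Step 3.} If $j^1\Gamma\subset L$, then $j^1\Gamma\subset K$ by the definition of $K$. Lemma \ref{lem:conjugacy} conjugates $\Gamma$ into $\Gamma_{\max}$.
\end{proof}

This proves Theorem \ref{thm:B}. For the group of real automorphisms of a real formal or analytic structure, take the identity component of the group of real elements of $\Gamma_{\max}$.

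\subsection{Simultaneous normalization}

Until the end of Section \ref{sec:examples}, the category is formal or analytic.

\begin{definition}
A coordinate system (real, if $\cG$ is real) is \textbf{\textit{adapted}} to $\cG$ if $H$ contains a compact connected group of linear maps of dimension $\dim\Gamma_{\max}$.
\end{definition}

Adapted coordinates exist, by \eqref{eq:Bochner} applied to $\Gamma_{\max}$. So Theorem \ref{thm:A} follows from the next result.

\begin{theorem}\label{thm:normalization}
Fix coordinates adapted to $\cG$, and let $X_1,\dots,X_p\in\fh$ commute. There is $h\in H$ such that the family $h^*X_1,\dots,h^*X_p$ is in normal form if and only if each $X_j$ is normalizable. If the data are real, $h$ can be chosen real.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, let $K$ be the identity component of a maximal compact subgroup of the algebraic group $H\cap\GL_n(\CC)$. In the real case we can take $K$ real, by using a maximal compact subgroup of $(H\cap\GL_n(\CC))\rtimes\{1,\sigma\}$ which contains $\sigma$. By Theorem \ref{thm:maximal}, $K$ is conjugate to a subgroup of $\Gamma_{\max}$, by a real element in the real case. Since the coordinates are adapted, this subgroup has full dimension and equals $\Gamma_{\max}$. So we may assume that $\Gamma_{\max}=K$.

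By Lemma \ref{lem:torus}, $\TT=\TT_{X_1}\cdots\TT_{X_p}$ is a compact connected subgroup of $H$, and it is real if the data are. Theorem \ref{thm:maximal} gives $h$ with $h^{-1}\TT h\subset K$. The associated tori of the fields $h^*X_j$ are then linear, and Lemma \ref{lem:torus}(iii) finishes the proof.
\end{proof}

\begin{remark}\label{rem:torus}
Over $\CC$ one can go on to conjugate $\TT$ into any given maximal torus of $\Gamma_{\max}$. So for complex normalization it is enough that one such torus be linear. If it is diagonal, the semisimple parts of the normalized fields are diagonal.
\end{remark}

There is also an exact criterion when the expression of $\cG$ is prescribed arbitrarily.

\begin{theorem}\label{thm:prescribed}
Fix any coordinates, and let $X_1,\dots,X_p\in\fh$ commute. The family can be normalized by an element of $H$ tangent to the identity if and only if each $X_j$ is normalizable and each $X_j^s$ preserves $\cG$. If the data are real, this element can be chosen real.
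\end{theorem}

\begin{proof}
If such an $h$ exists, then $T(X_j^s)=\TT_{h^*X_j}\subset H$, and so $X_j^s\in\fh$. Conversely, if all $X_j^s$ lie in $\fh$, then by Lemma \ref{lem:torus}(ii) both $\TT$ and its linear part $T(X_1^s)\cdots T(X_p^s)$ lie in $H$. Apply Lemma \ref{lem:conjugacy} to these two groups.
\end{proof}

\section{Systems with singular volume, symplectic or contact structures}\label{sec:examples}

To apply Theorem \ref{thm:normalization} to a given canonical expression, it suffices to examine the linear parts of its automorphisms.

\begin{lemma}\label{lem:flag}
Let $\CC^n=V_1\oplus\dots\oplus V_l$. Suppose that every element of $j^1\Gamma_{\max}$ preserves the flag $V_1\subset V_1\oplus V_2\subset\cdots$, and that its block-diagonal part preserves $\cG$. Then the coordinates are adapted.
\end{lemma}

\begin{proof}
Taking the block-diagonal part is a homomorphism with unipotent kernel. So it is injective on the compact group $j^1\Gamma_{\max}$.
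\end{proof}

\subsection{Volume forms, symplectic forms and Poisson structures}

Let $\omega_0$ be a constant symplectic form in variables $z$, and let $\Pi_0$ be its dual bivector.

\begin{proposition}\label{prop:examples}
The coordinates are adapted, formally and analytically, to each of the following structures:
\begin{enumerate}
\item[(i)] any family of homogeneous rational tensor fields and graded submodules;
\item[(ii)] $\omega_1+\omega_0$, where $\omega_1$ is a $2$-form in variables $x$ with linear coefficients;
\item[(iii)] $\Pi_1+\Pi_0$, where $\Pi_1$ is a bivector in variables $x$ whose coefficients are homogeneous of degree $p\ge1$;
\item[(iv)] any generically non-degenerate bivector of the form
\[
\sum_{i<j}a_{ij}\,x_ix_j\,\frac{\partial}{\partial x_i}\wedge\frac{\partial}{\partial x_j}
+\sum_{l,i}b_{li}\,x_i\,\frac{\partial}{\partial y_l}\wedge\frac{\partial}{\partial x_i}+\Pi_0 ,
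\]
where $a_{ij}$ and $b_{li}$ are constants.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h\in\Gamma_{\max}$. We denote its components by $x',y',z'$, and terms of degree at least $k$ by $O(k)$. In each case we check the hypothesis of Lemma \ref{lem:flag}.

(i) Homotheties normalize $H$, so $j^1h=\lim_{t\to0}t^{-1}h(t\,\cdot)$ lies in $H$.

(ii) The linear part preserves the value $\omega_0$ of the form at $O$. Hence $z'=Sz+O(2)$ with $S$ symplectic, and $h(x,0)=(Ax,0)+O(2)$. Restrict the equation $h^*(\omega_1+\omega_0)=\omega_1+\omega_0$ to $\{z=0\}$. The pull-back of $\omega_0$ has coefficients $O(2)$ there, so the linear terms give $A^*\omega_1=\omega_1$.

(iii) The linear part preserves $\Pi_0$. Hence $x'=Ax+O(2)$, and $S=\partial z'/\partial z\,(O)$ is symplectic. The equations $\{x_i',z_j'\}=0$ give $\partial x'/\partial z=O(p)$. So $\Pi_0$ contributes only $O(2p)$ to $\{x_i',x_j'\}$. The terms of degree $p$ in these brackets show that $A$ preserves $\Pi_1$.

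(iv) The degeneracy locus is $\{\prod x_i=0\}$, and a connected group preserves each of its components. So $x_i'=\chi_ix_i+O(2)$. As in (iii), $y'=By+B'x+O(2)$, and $S$ is symplectic. The linear terms of $\{y_l',x_i'\}=b_{li}x_i'$ give $Bb=b$. By non-degeneracy the rows of $b$ are independent, so $B$ is the identity. The map $(x_i,y,z)\mapsto(\chi_ix_i,y,Sz)$ preserves the bivector.
\end{proof}

Case (i) contains the forms $x_1^k\,dx_1\wedge\dots\wedge dx_n$ for all $k\in\ZZ$, of which \cite{JRZ} treats $k=\pm1$. It also contains all linear and quadratic Poisson and Nambu structures. Case (ii) contains the multi-folded symplectic forms. Case (iii) contains the simple log-symplectic forms, and the $b^m$-symplectic forms $x_1^{-m}dx_1\wedge dx_2+\omega_0$. Case (iv) contains log-symplectic forms with terms $d\log x_i\wedge d\log x_j$.

\subsection{Singular contact forms}

Martinet's expression \cite{Martinet} for a non-vanishing singular contact form in dimension $2n+1$, used in \cite{JRZ}, is
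\begin{equation}\label{eq:Martinet}
\alpha=\pm\theta\,d\theta+(1+x_1)\,dx_{n+1}+\sum_{j=2}^nx_j\,dx_{n+j}.
\end{equation}
The substitution $x_1=u$, $x_{n+1}=t-\frac12\sum p_jq_j$, $x_j=(1+u)p_j$, $x_{n+j}=q_j$ turns it into
\begin{equation}\label{eq:symmetric}
\alpha=\pm\theta\,d\theta+(1+u)\Bigl(dt+\frac12\sum_{j=2}^n(p_j\,dq_j-q_j\,dp_j)\Bigr).
\end{equation}

\begin{proposition}
The coordinates in \eqref{eq:symmetric} are adapted to $\alpha$. Over $\CC$, the conclusion of Theorem \ref{thm:normalization} also holds in the coordinates of \eqref{eq:Martinet}.
\end{proposition}

\begin{proof}
The linear part of an automorphism preserves $dt$, the form $\omega=du\wedge dt+\sum dp_j\wedge dq_j$, and $\theta\,d\theta\wedge\omega^n$. So it acts by $\pm1$ on the $\theta$-axis and preserves $\{\theta=0\}$. On this hyperplane it fixes $dt$ and $\partial/\partial u$, and it induces a symplectic map $S$ in the variables $(p,q)$. Its block-diagonal part $(\pm\theta,u,S(p,q),t)$ preserves \eqref{eq:symmetric}, so Lemma \ref{lem:flag} applies.

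It follows that $\Gamma_{\max}$ can be taken to be the compact symplectic group acting on $(p,q)$. Its diagonal maximal torus is linear in the coordinates of \eqref{eq:Martinet} as well. Now use Remark \ref{rem:torus}.
\end{proof}

\begin{remark}
Over $\RR$, and for $n\ge2$, the expression \eqref{eq:Martinet} cannot always be kept. A real linear vector field preserving it preserves the bilinear form $\pm\theta\otimes\theta+\sum_{j=1}^nx_j\otimes x_{n+j}$. It therefore preserves the left and right kernels of this form, which are dual to each other. So the eigenvalue $\sqrt{-1}$ has even multiplicity. But the rotation of the $(p_2,q_2)$-plane preserves $\alpha$ and has $\sqrt{-1}$ as a simple eigenvalue. By Lemma \ref{lem:torus}, it has no real normal form compatible with \eqref{eq:Martinet}. The real case of \cite[Theorem 5.4]{JRZ} should thus be read with \eqref{eq:symmetric} in place of \eqref{eq:Martinet}.
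\end{remark}

The other two contact types in \cite{JRZ} have the form $\alpha=df(\theta,x)+\gamma$, where $\gamma$ is a $1$-form in $x$ with $\gamma(O)=0$ and $d\gamma$ constant symplectic. Let $Z$ be defined by $i_Zd\gamma=\gamma$. It is shown in \cite[Section 5.2]{JRZ} that a field $X$ preserving $\alpha$ involves only the variables $x$, preserves $d\gamma$, and commutes with $Z$. Up to a final linear map, normalizing $(X,\alpha)$ there means normalizing the pair $(X,Z)$ while keeping $d\gamma$.

We apply Theorem \ref{thm:prescribed} to this pair and to the structure $\CC\,d\gamma$. By homogeneity, $X^s$ and $Z^s$ preserve this structure. An automorphism of it which is tangent to the identity preserves $d\gamma$ itself. So the formal normalization always exists, and an analytic one exists if and only if both $X$ and $Z$ are analytically normalizable. The condition on $Z$ is the one needed to normalize $\alpha$ alone.

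Finally, vector fields which preserve only the kernel of a singular contact form are covered by Theorem \ref{thm:A}, applied to the module generated by that form.

\section{Limits of the results}\label{sec:limits}

\subsection{Smooth vector fields}

Although Theorem \ref{thm:B} holds in the smooth category, Theorem \ref{thm:A} does not.

\begin{example}
Let $\cG$ be the standard complex structure on $\RR^6=\CC^3$. Choose $\lambda,\lambda'>0$ such that $1,\lambda,\lambda'$ are rationally independent, and such that $|p-\lambda q|\le q^{-q}$ for infinitely many pairs of positive integers. Consider the holomorphic field
\[
X=x\frac{\partial}{\partial x}-\lambda y\frac{\partial}{\partial y}
+\Bigl(\lambda'+\sum_{p,q\ge1}x^py^q\Bigr)z\frac{\partial}{\partial z}.
\]
As a real vector field it preserves $\cG$. It is hyperbolic and non-resonant, so it is smoothly linearizable by Sternberg's theorem \cite{Sternberg}. Its unique formal linearization tangent to the identity replaces $z$ by $z\exp\bigl(-\sum x^py^q/(p-\lambda q)\bigr)$, and this series diverges.

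Suppose that some smooth coordinates had the property stated in Theorem \ref{thm:A}. Apply it first to the radial field of $\CC^3$, whose only possible normal form is the radial field of the new coordinates. Then $\cG$ is invariant under homotheties in the new coordinates, so it is constant. These coordinates are therefore holomorphic, up to a real linear map. Automorphisms of $\cG$ are holomorphic too. So $X$ would be holomorphically linearizable, a contradiction.
\end{example}

\subsection{Disconnected groups}

In the next two examples the dimension is one and $H$ is the infinite dihedral group. This group has two conjugacy classes of involutions, and its non-trivial compact subgroups have order two. So no compact subgroup contains a conjugate of all the others. All these involutions have the same linear part, so Lemma \ref{lem:conjugacy} fails for them as well.

\begin{example}
On $(\RR,0)$, let the smooth structure $\cG$ consist of the tensor $x^4\,\partial_x\otimes\partial_x$ and the closed set $\{0\}\cup\{1/j\mid j\in\ZZ,\ j\ne0\}$. In the coordinate $z=1/x$, its smooth automorphisms are the maps $z\mapsto\pm z+c$ with $c\in\ZZ$.
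\end{example}

The analytic example is related to \'Ecalle's binary diffeomorphisms, whose differential equations were studied by Casale \cite{Casale}. We give a direct argument.

\begin{example}
Near $z=\infty$, consider the equation $u''+Qu=0$ with $Q=1+\frac1{4z^2}$. Its solutions are spanned by $\sqrt z\,J_0(z)$ and $\sqrt z\,Y_0(z)$, where $J_0,Y_0$ are the Bessel functions. Let $\cG$ be the meromorphic projective structure with multivalued chart $w=Y_0/J_0$. Its automorphisms $h=az+c+O(1/z)$ are the solutions of
\[
Q(h)\,h'^2+\tfrac12\{h,z\}=Q ,
\]
where $\{h,z\}$ is the Schwarzian derivative. This is a structure in the sense of Definition \ref{def:structure}. The equation forces $a=\pm1$, and $z\mapsto-z$ is a solution.

Let $h$ be an analytic automorphism with $a=1$. On the universal cover of a punctured neighborhood of $\infty$ we have $w\circ h=m\circ w$, where the M\"obius map $m$ commutes with the monodromy $w\mapsto w+4\sqrt{-1}$. Hence $w\circ h=w+b$ for a constant $b$. By the asymptotics of Bessel functions, $w(\zeta+\frac\pi4+j\pi)\to\tan\zeta$ locally uniformly as the integer $j\to+\infty$. Thus $\tan(\zeta+c)=\tan\zeta+b$, which forces $b=0$ and $c\in\pi\ZZ$. If $c=0$, then $h=\id$, because $w$ is injective on discs of a fixed radius around $\frac\pi4+j\pi$ for large $j$.

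It remains to see that $c=\pi$ occurs. Let $u(x,t)$ be the solution of
\[
u_{tt}+\Bigl(1+\frac{x^2}{4(1+tx)^2}\Bigr)u=0,\qquad u(x,0)=0,\quad u_t(x,0)=1 .
\]
It is holomorphic for $|x|<\frac14$ and $|t|<4$, and $u(0,t)=\sin t$. By the implicit function theorem, it has a holomorphic zero $t=\tau(x)$ with $\tau(0)=\pi$. Put $h(z)=z+\tau(1/z)$. A solution of $u''+Qu=0$ which vanishes at $z$ also vanishes at $h(z)$. So $w\circ h=w$, and $h\in H$. Therefore $H$ is isomorphic to the group $\{z\mapsto\pm z+c\mid c\in\pi\ZZ\}$.
\end{example}

\end{document}
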